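\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nklt}{\mathrm{nklt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
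\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The minimal volume of non-klt stable threefold pairs]{The minimal volume of non-klt stable threefold pairs with standard coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J30, 14B05, 14E30}
\keywords{stable threefold, minimal volume, accumulation point, Sylvester's sequence}

\begin{abstract}
Let $(X,\Delta)$ be a projective log canonical threefold pair with standard coefficients and $K_X+\Delta$ ample. We prove that if the pair is not klt, then its volume is at least $\frac{1}{1806^3\cdot 43^2}$. Equality holds for exactly one pair, which lives on $\PP(1,1,43,43)$. It follows that this number is the smallest accumulation point of the volumes of threefold pairs with standard coefficients.

We also prove Koll\'ar's minimal volume conjecture for the threefold pairs that have a non-zero plurigenus of degree at most $1806$, a class that contains Koll\'ar's example.
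\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume of a $d$-dimensional projective log canonical (lc) pair $(X,\Delta)$ is defined by
\[
h^0(X,\lfloor m(K_X+\Delta)\rfloor)=\frac{\vol(X,\Delta)}{d!}m^d+o(m^d).
\]
We call the pair \emph{standard} if the coefficients of $\Delta$ have the form $1-\frac1n$ with $n\in\ZZ_{>0}\cup\{\infty\}$. In this paper a \emph{stable pair} is a standard pair with $X$ normal and $K_X+\Delta$ ample. This class contains the lc varieties with ample canonical class, and it is closed under finite quotients and under adjunction.

Let $\KK^d$ be the set of volumes of $d$-dimensional stable pairs. It satisfies the descending chain condition (DCC), by Alexeev \cite{Ale94} for $d=2$ and by Hacon, McKernan and Xu \cite{HMX14} in general. Put $u_1=2$ and $u_{k+1}=u_k(u_k+1)$, so that the sequence begins $2,6,42,1806,3263442$. Koll\'ar conjectured that $\min\KK^d=u_{d+2}^{-d}$ (see \cite{Kol94,HMX13}). This is the volume of $\PP^d$ with $d+2$ general hyperplanes of coefficients $\frac12,\frac23,\frac67,\frac{42}{43},\dots$, which we call \emph{Koll\'ar's pair}.

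The accumulation points of $\KK^d$ come from the subset
\[
\KK^d_{\nklt}:=\{\vol(X,\Delta)\mid (X,\Delta)\text{ is stable of dimension $d$ and not klt}\}.
\]
For surfaces, several sharp bounds are known in the non-klt case. If $\lfloor\Delta\rfloor\neq0$, the minimal volume is $\frac1{1764}$ \cite{Kol94}. If $\Delta$ is reduced and non-zero, it is $\frac1{462}$ \cite{AL19a,LS23}; see \cite{LSh26} for the case where $\Delta$ contains a zero-dimensional lc center. J.~Liu and W.~Liu \cite{LL23} proved that for non-klt surfaces without boundary the minimum is $\frac1{825}$, that it is attained by a unique surface, and that it is the smallest accumulation point of the volumes of surfaces without boundary. In dimension three there are sharp results for canonical singularities \cite{BDY26a,BDY26b}. For lc pairs there are examples of conjecturally minimal volume \cite{ET23}.

Our main result solves the non-klt problem for threefolds with standard coefficients.

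\begin{thm}\label{thm: main}
We have
\[
\min\KK^3_{\nklt}=\frac{1}{1806^3\cdot43^2}.
\]
Up to isomorphism, the only non-klt stable threefold pair of this volume is the pair $(V,\Delta_V)$ of Example~\ref{ex: V}.
\end{thm}

\begin{cor}\label{cor: acc}
The smallest accumulation point of $\KK^3$ is $\frac{1}{1806^3\cdot43^2}$.
\end{cor}

The pair $(V,\Delta_V)$ is the only non-klt member of a complete $41$-dimensional family of stable pairs of the same volume (Proposition~\ref{prop: family}). This is the analogue of the complete curve found in \cite{LL23}.

The method applies to klt pairs as soon as they have a pluricanonical form of small degree.

\begin{thm}\label{thm: plurigenus}
Let $(X,\Delta)$ be a stable threefold pair and $m$ a positive integer such that $H^0(X,\lfloor m(K_X+\Delta)\rfloor)\neq0$. Then
\[
\vol(X,\Delta)\geq\frac{1}{1806^2\,m(m+1)^3},
\]
and this is sharp whenever $m$ divides $1806$. In particular, if $m\leq1806$, then Koll\'ar's bound $\vol(X,\Delta)\geq 3263442^{-3}$ holds, with equality only for Koll\'ar's pair.
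\end{thm}

For example, the minimal volume of a stable threefold pair with positive geometric genus is $\frac{1}{8\cdot1806^2}$. We do not prove Koll\'ar's conjecture for all threefolds. The case left open is that of klt pairs whose first $1806$ plurigenera vanish. Our bounds apply to threefolds without boundary, but we do not claim that they are sharp in that smaller class.

The proof begins by moving a pluricanonical divisor of degree $w$ into the boundary. This device underlies the bound $\frac{1}{7^2\cdot42^2}$ of Alexeev and W.~Liu \cite{AL19b} for accumulation points of volumes of surfaces. We observe that the new log canonical divisor is supported on the new reduced boundary, with coefficients in $\frac1w\ZZ$. Adjunction then gives a sharp inequality between volumes in consecutive dimensions (Proposition~\ref{prop: key}).

A non-klt threefold has such a divisor with $w\le66$. The number $66$ comes from the action of a cyclic group on the second cohomology of a surface, as in the work of Ishii and Fujino on indices of lc singularities (see \cite{Fuj01}). For $w\leq42$ the inequality gives the theorem. For larger $w$ it is too weak. In that case we show that a counterexample would have an lc point whose exceptional divisor is the quotient of a K3 surface of small Picard number. Open subsets of such a surface have fairly large volume, and we transfer this volume to the threefold by means of an Okounkov body and a gap for pseudo-effective thresholds. The use of such gaps follows \cite{Kol94,LS23,LL23}.

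Example~\ref{ex: V} has an analogue in every dimension, which suggests the following.

\begin{ques}
Is $\min\KK^d_{\nklt}=u_{d+1}^{-d}(u_d+1)^{-(d-1)}$ for all $d\geq4$?
\end{ques}

Section~\ref{sec: prelim} contains the extension of forms from lc centers, the volume inequality, and the threshold gap. Section~\ref{sec: surface} supplies the auxiliary facts on surfaces, including a short proof of Koll\'ar's bound in dimension two. In Section~\ref{sec: threefold} we construct the extremal pair, prove the theorems, and give some applications.

\section{Preliminaries}\label{sec: prelim}

All varieties are complex. We use freely the minimal model program and abundance for lc pairs of dimension at most three \cite{KM98,KMM94}. We also use dlt modifications, adjunction and its inversion, and the connectedness lemma \cite{Kol13}. The different of a standard pair on the normalization $E^\nu$ of a component $E$ of $\lfloor\Delta\rfloor$ is again standard, and we denote it by $\Diff$. We write $a(F,X,\Delta)$ for the log discrepancy.

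\subsection{Pluricanonical forms}\label{subsec: forms}
For a non-zero rational $m$-canonical form $\sigma$ and a prime divisor $F$ over $X$, put
\[
\ell_F(\sigma):=m+\ord_F(\sigma)\in\ZZ .
\]
This integer is additive in products. Under pullback to a finite cover it is multiplied by the ramification index. For a standard pair $(X,\Delta)$, put $D_\sigma:=\dv(\sigma)+m\Delta$. This $\QQ$-Cartier divisor satisfies
\[
\ord_FD_\sigma=\ell_F(\sigma)-m\,a(F,X,\Delta).
\]
The space $R_m(X,\Delta):=H^0(X,\lfloor m(K_X+\Delta)\rfloor)$ consists of $0$ and the forms with $D_\sigma\geq0$. We write $R(X,\Delta)=\bigoplus_mR_m(X,\Delta)$. A form $\sigma\in R_m(X,\Delta)$ \emph{vanishes on} $Z\subset X$ if $Z\subset\Supp D_\sigma$.

Suppose that $(X,\Delta)$ is stable and $\lfloor\Delta\rfloor=0$. Then $\Spec R(X,\Delta)\setminus\{0\}\to X$ is a Seifert $\CC^*$-bundle with branch divisor $\Delta$. Hence the graded ring determines the pair, and the pair is klt (resp.\ lc) exactly when the punctured spectrum is. Conversely, consider a normal weighted homogeneous hypersurface with coprime weights $w_i$ and degree $1+\sum w_i$, which is lc away from the origin. Its coordinate ring is $R(X,\Delta)$ for such a pair, of volume $(1+\sum w_i)/\prod w_i$. See \cite{Wat81} and \cite[Section 9.3]{Kol13}.

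The \emph{signature} of $(\PP^1,\sum(1-\frac1{n_i})p_i)$ is the tuple $(n_i)$. The following facts on a standard curve pair $(C,\Delta)$ are classical.
\begin{itemize}
\item If $\deg(K_C+\Delta)\geq0$, then $R_m(C,\Delta)\neq0$ for some $m\in\{2,4,6\}$.
\item If the degree is positive, it is at least $\frac1{42}$. Equality holds only for the signature $(2,3,7)$. Its ring is $\CC[x_0,x_1,x_2]/(x_0^2+x_1^3+x_2^7)$, with weights $21,14,6$.
\item If the degree is positive and $\lfloor\Delta\rfloor$ has at least $r$ points, the degree is at least $\frac r6$.
\end{itemize}

\subsection{Extending forms from lc centers}
We call an lc place $G$ of $(X,\Delta)$ \emph{isolated} if it is a connected component of $\lfloor\Delta'\rfloor$ on a dlt modification $(X',\Delta')$. Adjunction then gives a klt standard pair $(G,\Delta_G)$. By the connectedness lemma, the center of $G$ on $X$ meets the center of no other lc place.

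\begin{lem}\label{lem: extension}
Let $(X,\Delta)$ be a stable pair of dimension $2$ or $3$, and $Z$ a minimal lc center.
\begin{enumerate}
\item If $Z$ is the center of an isolated lc place $G$, then the residue map $R_m(X,\Delta)\to R_m(G,\Delta_G)$ is surjective for all $m\geq2$.
\item Otherwise some $s\in R_w(X,\Delta)$ with $w\leq6$ does not vanish on $Z$. If $\dim X=2$, we can take $w=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a log resolution $\pi\colon W\to X$ and write $K_W+\Theta=\pi^*(K_X+\Delta)$. We may assume that $\pi^{-1}(Z)$ is a divisor having simple normal crossings with $\Theta$. Write $\Theta^{=1}=T+T'$, where $T$ consists of the components that map into $Z$. No stratum of $T'$ maps into $Z$, and every stratum of $T$ maps onto $Z$. For $m\geq2$ put
\[
M:=K_W+T+T'+\lceil(m-1)(K_W+\Theta)\rceil .
\]
Then $M\geq\lfloor m(K_W+\Theta)\rfloor$. Since $\Delta$ is standard, $\pi_*M=\lfloor m(K_X+\Delta)\rfloor$. So $H^0(W,M)=R_m(X,\Delta)$. Moreover
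\[
M-T=K_W+T'+\{-(m-1)\Theta\}+(m-1)\pi^*(K_X+\Delta).
\]
We apply the Ambro--Fujino theorem \cite[Theorem 6.3]{Fuj11}. It gives $H^1(X,\pi_*\sO_W(M-T))=0$. It also says that the support of a non-zero local section of $R^1\pi_*\sO_W(M-T)$ contains the image of a stratum of $(W,T')$, so no such section is supported in $Z$. Therefore
\begin{equation}\label{eq: surj}
R_m(X,\Delta)\to H^0(T,M|_T)\quad\text{is surjective.}
\end{equation}
In case (1), $T$ is the strict transform of $G$ and $R_m(G,\Delta_G)\subset H^0(T,M|_T)$. This proves (1).

In case (2), a dlt modification has a stratum of codimension at least two over $Z$. Suppose first that $Z$ is a point. If $\dim X=2$, the Cartier index of $K_X+\Delta$ at $Z$ divides $2$, by the classification in \cite[Section 3.3]{Kol13}. If $\dim X=3$, the index lies in $\{1,2,3,4,6\}$ by \cite[Section 4]{Fuj01}. Let $m$ be the maximum of $2$ and the index. Restrict a local generator of $m(K_X+\Delta)$ to $T$ and apply \eqref{eq: surj}.

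It remains to treat $\dim X=3$ and $\dim Z=1$. Then $Z$ is smooth \cite[Theorem 9.1]{Fuj11}, and a dlt modification has a one-dimensional stratum $(C,\Delta_C)$ with a finite map $g\colon C\to Z$. By the surface case, $2(K_X+\Delta)$ has a generator $\sigma$ at the generic point of $Z$.

On a transversal slice at a general point of $Z$, the nodes of the reduced boundary are joined by a chain or cycle of smooth rational curves. On each of these curves the residue of $\sigma$ has the form $c\,(dz/z)^2$. So the iterated residue takes the same value at all the nodes. This shows that $\Res_C\sigma=g^*\tau$ for a rational quadratic differential $\tau$ on $Z$.

Define $\Delta_Z$ by $D_\sigma|_Z=\dv(\tau)+2\Delta_Z$. Then $K_C+\Delta_C=g^*(K_Z+\Delta_Z)$. A point of $C$ with coefficient $1-\frac1n$ and ramification index $e$ lies over a point with coefficient $1-\frac1{ne}$, so $\Delta_Z$ is standard. Choose $0\neq h\tau^{m/2}\in R_m(Z,\Delta_Z)$ with $m\in\{2,4,6\}$ and $h\in\CC(Z)$. The rational section $h\sigma^{m/2}$ of $M|_T$ is regular on each component of $T$. It is also regular at the generic points of the double curves, because these dominate $Z$. As $T$ is $S_2$, it is a global section. Any lift under \eqref{eq: surj} does not vanish on $Z$.
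\end{proof}

\subsection{Volumes}
Let $(X,\Delta)$ be a stable pair of dimension $d\in\{2,3\}$, and let $0\neq s\in R_w(X,\Delta)$ with $w\ge1$. Let $\Delta^s$ be obtained from $\Delta$ by giving every component of $D_s$ the coefficient $1$. Take a log resolution $\pi\colon W\to X$ of $(X,\Delta+D_s)$ and put
\[
\Gamma_W:=\pi_*^{-1}\Delta^s+\Exc(\pi).
\]
Then $K_W+\Gamma_W\geq\pi^*(K_X+\Delta)$ is big. The ample model $(Y,\Gamma)$ of $(W,\Gamma_W)$ is a stable pair that does not depend on $W$. We call it the \emph{pair associated with $s$}.

\begin{prop}\label{prop: key}
With this notation, the following statements hold.
\begin{enumerate}
\item $R_m(X,\Delta)\subset R_m(Y,\Gamma)$ and $s^mR_m(Y,\Gamma)\subset R_{m(w+1)}(X,\Delta)$ for all $m$.
\item The divisor of $s$ on $(Y,\Gamma)$ is a non-empty sum $\sum k_iE_i$, where the $E_i$ are components of $\lfloor\Gamma\rfloor$ and the $k_i=\ell_{E_i}(s)$ are positive integers.
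\item We have
\[
(w+1)^d\vol(X,\Delta)\ \geq\ \vol(Y,\Gamma)\ =\ \frac1w\sum_ik_i\vol(E_i^\nu,\Diff).
\]
\item Suppose that $w(w+1)^d\vol(X,\Delta)=\vol(E^\nu,\Diff)$ for $E=E_1$. Suppose also that $(E^\nu,\Diff)$ is klt and $R_1(E^\nu,\Diff)=0$. Then $\lfloor\Delta\rfloor=0$, and $R(X,\Delta)/(s)$ is isomorphic to $R(E^\nu,\Diff)$ with all degrees multiplied by $w+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a component of $D_s$ with coefficient $1-\frac1n<1$ in $\Delta$. Then $\mult_FD_s=\ell_F(s)-\frac wn$ is a positive multiple of $\frac1n$. Hence
\begin{equation}\label{eq: raise}
\Delta^s\leq\Delta+D_s,
\end{equation}
which gives (1). The divisor $\dv(s)+w\Gamma_W$ has coefficient $\ell_F(s)$ along each component $F$ of $\lfloor\Gamma_W\rfloor$, and coefficient $0$ elsewhere. Its pushforward to $Y$ is ample, hence non-zero. This is (2). The inequality in (3) follows from (1). The equality follows from (2) and adjunction, since
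\[
w(K_Y+\Gamma)^d=\sum k_i\,(K_Y+\Gamma)^{d-1}\cdot E_i .
\]

In (4), the sum has the single term $E$, with $k_1=1$, and the inequality in (3) is an equality. By \eqref{eq: raise} we have $K_W+\Gamma_W\leq\pi^*(K_X+\Delta+D_s)+N$ for an effective exceptional divisor $N$, and the two sides have the same volume. Two big divisors with effective difference and equal volume have the same sections in every degree \cite[Theorem A]{FKL16}. Hence $Y=X$ and $\Gamma=\Delta+D_s$. Now $E=\dv(s)+w\Gamma=(w+1)D_s$, so $\Delta=\Gamma-\frac1{w+1}E$. By inversion of adjunction, $(X,\Gamma)$ is plt along the ample divisor $E$. So $E$ is isolated and $\lfloor\Delta\rfloor=0$.

For $0\ne\sigma\in R_m(X,\Delta)$, the number $\ord_ED_\sigma=\ell_E(\sigma)-\frac m{w+1}$ is a multiple of $\frac1{w+1}$. Thus $\sigma\in(s)$ if and only if this number is positive. If it is zero, then $m=k(w+1)$ for an integer $k$, and $\sigma/s^k\in R_k(X,\Gamma)$ has non-zero residue along $E$. So $\sigma\mapsto\Res_E(\sigma/s^k)$ embeds $R(X,\Delta)/(s)$ into $R(E^\nu,\Diff)$. It is onto by (1) and Lemma~\ref{lem: extension}(1).
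\end{proof}

The associated pair has large pseudo-effective thresholds along the lc places on which $s$ does not vanish.

\begin{lem}\label{lem: threshold}
Keep the above notation. Let $G_1,\dots,G_r$ be prime divisors over $Y$ with $\ell_{G_j}(s)=0$. Let $0<t<1/u_d$, that is, $t<\frac16$ if $d=2$ and $t<\frac1{42}$ if $d=3$. Then there are $m\ge1$ and $0\neq\sigma\in R_m(Y,\Gamma)$ with $\ell_{G_j}(\sigma)\geq tm$ for all $j$.
\end{lem}

\begin{proof}
The $G_j$ are lc places of $(Y,\Gamma)$ whose centers do not lie in $\bigcup E_i$. Take a $\QQ$-factorial dlt modification $(Y',\Gamma')$ on which they are divisors, and put $G=\sum G_j$. Then $K_{Y'}+\Gamma'\sim_\QQ N$, where $N\geq0$ is supported on $\lfloor\Gamma'\rfloor-G$. It suffices to show that $K_{Y'}+\Gamma'-t_0G$ is pseudo-effective for all $0<t_0<1/u_d$.

Suppose that it is not, and run a $(K_{Y'}+\Gamma'-t_0G)$-MMP with scaling of $G$. It ends with a Mori fibre space $Y^+\to B$ on which $K_{Y^+}+\Gamma^+-t_1G^+\equiv_B0$ for some $0\le t_1<t_0$. The pair $(Y^+,\Gamma^+-t_1G^+)$ is lc. Indeed, each step is crepant for the current coefficient of $G$, and this coefficient never increases. Since $K_{Y^+}+\Gamma^+$ is big, $t_1>0$ and $N^+\equiv_Bt_1G^+$ is relatively ample.

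If the general fibre is a curve, let $S$ be that fibre. Otherwise let $S$ be the normalization of a component of the restriction of $N^+$ to the general fibre. Where $G^+$ meets this component, the coefficient of the different has the form
\[
\tfrac1n\big(n-1+\textstyle\sum c_i\delta_i+c(1-t_1)\big)\leq1,
\]
with integers $c_i\geq0$, $c\geq1$ and with $\delta_i\geq\frac12$. This forces $c=1$ and $c_i=0$. In both cases we obtain an lc pair with $1\le\dim S\leq d-1$ and
\begin{equation}\label{eq: CY}
K_S+\Delta_0+\sum(1-\eta_i)H_i\equiv0,\qquad \sum\eta_iH_i\ \text{ ample},\qquad0<\eta_i<1/u_d .
\end{equation}
Here $\Delta_0$ is standard, and the $H_i$ are distinct prime divisors not in $\Delta_0$. Put $H=\sum H_i$.

Suppose that $S$ is a curve. Then $0<\deg(K_S+\Delta_0+H)<\frac16\deg H$, which is impossible by \S\ref{subsec: forms}. This proves the lemma for $d=2$.

Suppose that $S$ is a surface, so that $d=3$. We first check that $(S,\Delta_0+H)$ is lc. If not, decrease the $\eta_i$ proportionally up to the lc threshold. On a dlt modification, some exceptional curve then meets the strict transform of $H$. Adjunction to it gives a curve as in \eqref{eq: CY}, which we have excluded.

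So $(S,\Delta_0+H)$ is stable, and $H$ is connected. Either $H$ is an isolated lc place, or every $H_i$ contains a zero-dimensional lc center. By Lemma~\ref{lem: extension}, some form of degree $w_1\leq6$ vanishes on no $H_i$; in the second case we take a general form of degree $2$. Apply the case $d=2$ to this form, and then Proposition~\ref{prop: key}(1). We find that
\[
K_S+\Delta_0+H-\frac{1}{6(w_1+1)}H\equiv\sum\Big(\eta_i-\frac{1}{6(w_1+1)}\Big)H_i
\]
is pseudo-effective. This contradicts $\eta_i<\frac1{42}$.
\end{proof}

The constant $\frac1{42}$ that appears in the last step is Koll\'ar's gap for surfaces \cite{Kol94}.

\section{Surface pairs of small volume}\label{sec: surface}

We write $\varphi$ for Euler's function, and $\rho_{\min}(F)$ for the Picard number of the smooth minimal model of a non-ruled surface $F$.

\begin{lem}\label{lem: cover}
Let $(S,\Delta)$ be a klt standard surface pair with $K_S+\Delta$ nef. Let $w$ be the least positive integer with $R_w(S,\Delta)\neq0$, and let $0\ne s\in R_w(S,\Delta)$. Adjoining $\omega=s^{1/w}$ defines a cyclic extension of $\CC(S)$ of degree $w$. Let $F$ be a smooth projective model of this extension. Then $\omega$ is a holomorphic $2$-form on $F$. If $w>42$, then
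\[
\rho_{\min}(F)\leq22-\varphi(w)\leq 6\qquad\text{and}\qquad w\in\{44,48,50,54,60,66\}.
\]
\end{lem}

\begin{proof}
The integer $w$ exists by abundance. By minimality $s$ is not a proper power of a rational pluricanonical form, so the extension has degree $w$. Since the pair is klt, $\ell_D(s)>0$ for every divisor $D$ over $S$. Hence $\omega$ is holomorphic. We may assume that $F$ is minimal, so that the Galois group $\mu_w$ acts on it.

Let $\eta\in H^0(F,K_F)$ be an eigenvector. Choose $1\leq j\leq w$ such that $\sigma=\eta\,\omega^{j-1}$ is invariant. Then $\sigma$ is a rational $j$-canonical form on $S$. Let $D\subset S$ be a prime divisor with coefficient $1-\frac1n$ in $\Delta$. Since $\eta$ is holomorphic,
\[
\ell_D(\sigma)>\frac{j-1}{w}\,\ell_D(s)\geq\frac{j-1}{n}.
\]
As $\ell_D(\sigma)$ is an integer, $\ell_D(\sigma)\geq\frac jn$. So $\sigma\in R_j(S,\Delta)$, and $j=w$. Thus $\mu_w$ acts on all of $H^0(F,K_F)$ through the faithful character of $\omega$.

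The orthogonal complement of the N\'eron--Severi group in $H^2(F,\QQ)$ is a rational representation of $\mu_w$. Its complexification contains this character at least $p_g$ times, so its dimension is at least $\varphi(w)p_g$. Noether's formula gives
\[
\rho(F)+\varphi(w)p_g\leq b_2(F)=10+12p_g-8q-K_F^2\leq10+12p_g .
\]
If $w>42$, then $\varphi(w)\geq16$. Since $p_g\geq1$, we get $\rho(F)\leq22-\varphi(w)$. In particular $\varphi(w)\leq21$, which gives the list.
\end{proof}

\begin{lem}\label{lem: open}
Let $(F,C)$ be a stable surface pair with $C$ reduced. Let $\omega\ne0$ be a $2$-form that is holomorphic on a resolution of $F$ and whose divisor on $F$ is supported on $C$.
\begin{enumerate}
\item If $\vol(F,C)<\frac16$, then $\rho_{\min}(F)\geq8$.
\item If $\vol(F,C)<\frac7{20}$, then $\rho_{\min}(F)\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $K_F+C\sim\sum A_jC_j$, where $A_j=\ell_{C_j}(\omega)\geq1$. So $C$ is connected, and
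\[
\vol(F,C)=\sum A_jd_j,\qquad d_j=\deg(K_{C_j^\nu}+\Diff)>0 .
\]
Assume that the volume is less than $\frac7{20}$. Then $d_j<\frac12$. So $C_j^\nu$ is rational, and its signature has at least two finite entries $n\geq2$.

A finite entry $n$ corresponds to a plt point $(\CC^2,(z_1=0))/\frac1n(1,q)$ of $(F,C)$. On the cover, $\omega$ is a unit times $z_1^{A_j-1}dz_1\wedge dz_2$. Hence $A_j+q\equiv0\pmod n$, and $A_j$ is prime to $n$. The weights
\begin{equation}\label{eq: weights}
\Big(\frac in,\ 1-\frac{A_ji}n\Big),\qquad1\leq i<\frac n{A_j},
\end{equation}
define $\lfloor(n-1)/A_j\rfloor$ exceptional divisors along which $\omega$ does not vanish.

\smallskip
\noindent\textbf{Case 1}. All $A_j$ equal $1$. Then $F$ has canonical singularities and $K_F\sim0$, so its minimal resolution is its minimal model. It has at least two singular points, whence $\rho_{\min}(F)\geq3$. If $d_1<\frac16$, the signature of $C_1$ is a finite triple with $\sum\frac1{n_i}<1$. Then $\sum n_i\geq10$ and $\rho_{\min}(F)\geq1+\sum(n_i-1)\geq8$.

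\smallskip
\noindent\textbf{Case 2}. Some $A=A_j$ is at least $2$. Then $d=d_j<\frac7{40}$. The signatures $(2,3,\infty)$ and $(2,2,2,3)$ have $d=\frac16$ and would force $A\geq5$, so they do not occur. The signature is therefore a finite triple $(n_1,n_2,n_3)$. So the pair is plt along $C_j$, and $C=C_j$. Let $N$ be the least common multiple of the $n_i$. Since $NC$ is Cartier and $C^2=d/A$, the integer $A$ divides $Nd$.

If all $n_i$ are odd, then $d<\frac7{40}$ leaves only $(3,3,5)$, with $A=2$. Otherwise $A\geq3$ and $d<\frac7{60}$. The signature is then one of
\[
(2,3,n),\quad(2,4,6),\quad(3,3,4),\quad(2,4,5),\quad(2,5,5),\quad(2,4,7).
\]
In the first three cases $A\geq5$, so $d<\frac7{100}$. This leaves $(2,3,n)$ with $n\leq10$, for which $Nd\leq2$, a contradiction. For $(2,4,5)$ and $(2,5,5)$ we have $Nd=1$. So only $(2,4,7)$ remains, with $A=3$.

The two surviving cases have volumes $\frac4{15}$ and $\frac9{28}$, both greater than $\frac16$. This proves (1).

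In these two cases \eqref{eq: weights} gives four and three divisors respectively. A divisor along which $\omega$ does not vanish is a curve on the minimal model. It remains to see that these four or three curves are numerically independent. Pull back a numerically trivial combination of them to a common resolution. Every prime divisor on $F$ other than $C$ is a different curve on the minimal model, so the pushforward to $F$ is a multiple of $C$. Being numerically trivial, it is zero. The pullback is then exceptional over $F$ and numerically trivial, hence zero. This proves (2).
\end{proof}

\begin{cor}\label{cor: large w}
In Lemma~\ref{lem: cover}, suppose that $w>42$. Let $(Y,\Gamma)$ be a stable surface pair birational to $S$. Suppose that $s\in R_w(Y,\Gamma)$ and that the divisor of $s$ on $(Y,\Gamma)$ is supported on $\lfloor\Gamma\rfloor$. Then $w\vol(Y,\Gamma)\geq\frac16$. If $w=66$, then $w\vol(Y,\Gamma)\geq\frac7{20}$.
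\end{cor}

\begin{proof}
Let $g\colon\bar F\to Y$ be the normalization in $\CC(F)$, and let $C$ be the reduced preimage of $\lfloor\Gamma\rfloor$. A prime divisor $D$ with coefficient $1-\frac1n<1$ in $\Gamma$ has $\ell_D(s)/w=\frac1n$. So $g$ has ramification index $n$ over $D$, and $\omega$ does not vanish there. Hence $K_{\bar F}+C=g^*(K_Y+\Gamma)$, and Lemma~\ref{lem: open} applies to $(\bar F,C)$. By Lemma~\ref{lem: cover} we have $\rho_{\min}(F)\leq6$, and $\rho_{\min}(F)\leq2$ when $w=66$.
\end{proof}

\begin{prop}\label{prop: surface}
Let $(S,\Delta)$ be a stable surface pair.
\begin{enumerate}
\item If $(S,\Delta)$ is not klt, then $\vol(S,\Delta)\geq\frac1{12348}$.
\item We always have $\vol(S,\Delta)\geq\frac1{1806^2}$. If equality holds, then
\[
R(S,\Delta)\cong\CC[x_0,x_1,x_2,x_3]/(x_0^2+x_1^3+x_2^7+x_3^{43}),
\]
with weights $903,602,258,42$.
\end{enumerate}
\end{prop}

\begin{proof}
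Let $s\neq0$ be a form in $R(S,\Delta)$ of least positive degree $w$. By Proposition~\ref{prop: key}(3),
\[
\vol(S,\Delta)\geq\frac1{42\,w(w+1)^2}.
\]
If the pair is not klt, then $w\leq6$ by Lemma~\ref{lem: extension}. This gives (1). If $w\leq42$, we get the bound in (2). If $w>42$, then the pair is klt and $w\leq66$. Corollary~\ref{cor: large w}, applied to the pair associated with $s$, then gives
\[
\vol(S,\Delta)\geq\frac1{6\cdot66\cdot67^2}>\frac1{1806^2}.
\]

Equality in (2) thus forces $w=42$, and Proposition~\ref{prop: key}(4) applies with $E$ of signature $(2,3,7)$. So $R(S,\Delta)$ is generated by $x_3=s$ and by elements $x_0,x_1,x_2$ of degrees $43\cdot21$, $43\cdot14$, $43\cdot6$. There is one relation. It has degree $1806$ and is congruent to $x_0^2+x_1^3+x_2^7$ modulo $x_3$. In each of its monomials the exponent of $x_3$ is divisible by $43$. So the relation is $x_0^2+x_1^3+x_2^7+cx_3^{43}$, and $c\neq0$ because the pair is lc.
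\end{proof}

\section{The minimal volume of non-klt threefold pairs}\label{sec: threefold}

Throughout this section we put
\[
v_0:=\frac1{1806^3\cdot43^2}=\frac{1}{1806^2\cdot42\cdot43^3}=\frac1{10891561524984}.
\]

\subsection{The extremal pair and its deformations}

\begin{ex}\label{ex: V}
Let $V=\PP(1,1,43,43)$, with coordinates $p,q,a,b$, and let
\[
\Delta_V=\frac12(a=0)+\frac23(b=0)+\frac67\big(a+b+p^{42}(p+q)=0\big)+\frac{42}{43}(q=0).
\]
The divisor $K_V+\Delta_V$ has degree $-88+43\cdot\frac{85}{42}+\frac{42}{43}=\frac1{1806}$. So it is ample, of volume $v_0$.

On the orbifold charts of $V$, the support of $\Delta_V$ has simple normal crossings except at the smooth point $P=(a=b=p=0)$. Let $\pi\colon V'\to V$ be the blow-up of $P$ with weights $(42,42,1)$ in $(a,b,p)$. Its exceptional divisor $G$ has log discrepancy $85-42\cdot\frac{85}{42}=0$. The different on $G\cong\PP^2$ consists of four general lines with coefficients $\frac12,\frac23,\frac67,\frac{41}{42}$. By inversion of adjunction, $(V,\Delta_V)$ is lc and $P$ is its only lc center.

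For $n\gg0$, the pair $(V',\pi_*^{-1}\Delta_V+(1-\frac1n)G)$ is stable and klt. Its volume is $v_0-G^3/n^3$, and $G^3>0$. So $v_0$ is an accumulation point of $\KK^3$.
\end{ex}

Give the variables $x_0,x_1,x_2,x_3,s$ the weights $43\cdot903$, $43\cdot602$, $43\cdot258$, $43\cdot42$, $42$. For a binary form $f(p,q)$ of degree $43$ that is monic in $p$, put
\[
R_f:=\CC[x_0,x_1,x_2,x_3,s]\big/\big(x_0^2+x_1^3+x_2^7+f(x_3,s^{43})\big).
\]

\begin{prop}\label{prop: family}
\begin{enumerate}
\item $R_f$ is the ring of a stable pair with $\lfloor\Delta\rfloor=0$ if and only if $f$ is not the power of a linear form. This pair has volume $v_0$.
\item The pair is not klt if and only if $f$ has a root of multiplicity $42$. In that case it is isomorphic to $(V,\Delta_V)$.
\item The isomorphism classes of these pairs correspond bijectively to the points of $\PP(2,3,\dots,43)$.
\end{enumerate}
\end{prop}

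\begin{proof}
The degree $43\cdot1806$ of the relation exceeds the sum of the weights by $1$. Away from the origin, the singularities of $\Spec R_f$ come from the multiple roots of $f$. A root of multiplicity $\mu$ gives a curve of singularities of type $x_0^2+x_1^3+x_2^7+z^\mu=0$. This singularity is klt exactly when $\mu\leq41$, and lc exactly when $\mu\leq42$. By \S\ref{subsec: forms} we obtain (1) and the first assertion of (2).

If $f$ has a root of multiplicity $42$, a change of variables makes $f=p^{42}(p+q)$. The subring of degrees divisible by $1806$ is the polynomial ring in $p=x_3$, $q=s^{43}$, $a=x_0^2$ and $b=x_1^3$. The divisors with non-trivial generic stabilizer in $\CC^*$ are $(x_0=0)$, $(x_1=0)$, $(x_2=0)$ and $(s=0)$, with orders $2,3,7,43$. So the pair is $(V,\Delta_V)$.

A graded automorphism of the polynomial ring rescales the variables and adds a multiple of $s^{43}$ to $x_3$. So we can normalize $f=p^{43}+\sum_{i=2}^{43}c_ip^{43-i}q^i$, and the only remaining identification is $(c_i)\sim(\lambda^ic_i)$. This proves (3).
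\end{proof}

\subsection{Proof of the main theorem}
Let $(X,\Delta)$ be a non-klt stable threefold pair with $\vol(X,\Delta)\leq v_0$. To prove Theorem~\ref{thm: main}, we show that it is isomorphic to $(V,\Delta_V)$.

\medskip
\noindent\textbf{Step 1}. We construct a form $s\in R_w(X,\Delta)$ with $w\leq66$.

Let $Z$ be a minimal lc center. If $Z$ is not the center of an isolated lc place, Lemma~\ref{lem: extension}(2) gives $s$ with $w\leq6$. Otherwise let $G$ be that place. Let $s_G\ne0$ be a form in $R(G,\Delta_G)$ of least positive degree, replaced by its square if that degree is $1$. By Lemma~\ref{lem: extension}(1), it is the residue of some $s\in R_w(X,\Delta)$. By Lemma~\ref{lem: cover}, either $w\leq42$ or $w\in\{44,48,50,54,60,66\}$.

Let $(Y,\Gamma)$ be the pair associated with $s$. By Propositions~\ref{prop: key} and~\ref{prop: surface},
\begin{equation}\label{eq: main}
w(w+1)^3v_0\ \geq\ w(w+1)^3\vol(X,\Delta)\ \geq\ \sum k_i\vol(E_i^\nu,\Diff)\ \geq\ \frac1{1806^2}.
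\end{equation}

\medskip
\noindent\textbf{Step 2}. We settle the case $w\leq42$.

Here \eqref{eq: main} forces $w=42$ and equality throughout. By Propositions~\ref{prop: surface} and~\ref{prop: key}(4), we have $\lfloor\Delta\rfloor=0$. Moreover, $R(X,\Delta)$ is generated by $s$ and elements $x_0,\dots,x_3$, with the same weights as in $R_f$. There is one relation, congruent to $x_0^2+x_1^3+x_2^7+x_3^{43}$ modulo $s$.

Consider a monomial $x_0^\alpha x_1^\beta x_2^\gamma x_3^\epsilon s^k$ of the relation with $k>0$. Comparing degrees gives $43\mid k$, $\alpha\leq1$, $\beta\leq2$, $\gamma\leq6$, and $21\alpha+14\beta+6\gamma\equiv0\pmod{42}$. Hence $\alpha=\beta=\gamma=0$. So $R(X,\Delta)\cong R_f$ for some $f$, and $(X,\Delta)\cong(V,\Delta_V)$ by Proposition~\ref{prop: family}.

From now on we assume $w>42$ and derive a contradiction.

\medskip
\noindent\textbf{Step 3}. We describe the lc centers of $(Y,\Gamma)$.

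By \eqref{eq: main}, each $(E_i^\nu,\Diff)$ has volume at most
\[
66\cdot67^3v_0<\frac6{1806^2}<\frac1{12348}.
\]
So it is klt, by Proposition~\ref{prop: surface}(1). Thus $(Y,\Gamma)$ is plt along $\bigcup E_i$. This set supports an ample divisor, so it is connected and meets every curve. Hence it is a single isolated lc place $E$, and all other lc centers of $(Y,\Gamma)$ are points outside $E$.

Since $\ell_G(s)=0$, the divisor $G$ is an lc place of $(Y,\Gamma)$ different from $E$. Let $z\in Y$ be its center. If $\sigma_1,\sigma_2\in R_m(X,\Delta)\subset R_m(Y,\Gamma)$ do not vanish on $Z$, then $\ell_G(\sigma_i)=0$. So $\sigma_1/\sigma_2$ is a unit at $z$, and it is constant on $G$. As $K_X+\Delta$ is ample, $Z$ is a point.

Therefore $K_G+\Delta_G\equiv0$, and $R_m(G,\Delta_G)\neq0$ only if $w\mid m$. It follows that $w$ is the Cartier index of $K_X+\Delta$ at $Z$. By \cite[Theorem 0.1]{Fuj01}, the index of a standard threefold pair at a zero-dimensional lc center is never $60$. So
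\begin{equation}\label{eq: w}
w\leq54\quad\text{or}\quad w=66.
\end{equation}

On a common log resolution, the crepant pullbacks of $\Delta$ and of $\Gamma$ both equal $-\dv(s)/w$ near $G$. Since $G$ is isolated over $X$, it meets no other component of coefficient one. By the connectedness lemma, $G$ is the only lc place of $(Y,\Gamma)$ over $z$.

\medskip
\noindent\textbf{Step 4}. We find $y\in R_{w'}(Y,\Gamma)$ with $w'\leq66$, $\ell_E(y)=0$ and $\ell_G(y)>0$.

Apply Lemma~\ref{lem: cover} to $(E,\Diff)$, and then Lemma~\ref{lem: extension}(1). We obtain $y\in R_{w'}(Y,\Gamma)$ with $2\leq w'\leq66$ and $\ell_E(y)=0$. Suppose that $\ell_G(y)=0$. Then $y^w/s^{w'}$ is a unit at $z$, so $(\Res_Gy)^w$ is a non-zero constant multiple of $s_G^{w'}$. Hence $R_{w'}(G,\Delta_G)\neq0$, so $w\mid w'$, and $w'=w$. Replace $y$ by $y-cs$, where $c$ is the value of $y/s$ at $z$. Now $\ell_G(y)>0$. We still have $\ell_E(y)=0$, because $\ell_E(s)>0$.

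\medskip
\noindent\textbf{Step 5}. Let $(Y_2,\Gamma_2)$ be the pair associated with the form $y$ on $(Y,\Gamma)$. We show that $G$ is a divisor on $Y_2$, and we bound its volume.

Choose the log resolution $\pi\colon W\to Y$ in the construction of $(Y_2,\Gamma_2)$ so that it dominates the blow-ups of the zero-dimensional lc centers. We may also assume that it carries an effective exceptional $\QQ$-divisor $\Xi$ with $-\Xi$ relatively ample. Rescale $\Xi$ so that $\mult_G\Xi=\ell_G(y)$. Then add large multiples of the divisors defined by the maximal ideals of the zero-dimensional lc centers other than $z$. The divisor $-\Xi$ remains relatively ample. By Steps 3 and 4,
\[
\mult_F\Xi\geq\ord_FD_y\quad\text{for every lc place $F\subset W$ of $(Y,\Gamma)$},
\]
with equality for $F=G$. For rational $0<\delta\ll1$, write
\[
K_W+\Gamma_W=\big(\pi^*(K_Y+\Gamma+\delta D_y)-\delta\,\Xi\big)+\Big(\sum_{F\subset\lfloor\Gamma_W\rfloor}a(F,Y,\Gamma)F-\delta\pi^*D_y+\delta\,\Xi\Big).
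\]
The first summand is ample. The second is effective, because $\Supp\pi^*D_y\subset\lfloor\Gamma_W\rfloor$, and it does not contain $G$. So $W\dashrightarrow Y_2$ is an isomorphism at the generic point of $G$, and $G$ is a component of $\lfloor\Gamma_2\rfloor$.

Let $(G_2,\Diff)$ be the stable surface pair on the normalization of this component. The divisor of $s$ on $(Y,\Gamma)$ is supported on $\lfloor\Gamma\rfloor$. Hence its divisor on $(Y_2,\Gamma_2)$ is supported on $\lfloor\Gamma_2\rfloor$, and it does not contain $G$. Along a curve where $G$ meets another component of $\lfloor\Gamma_2\rfloor$, the different has coefficient one. So $s_G\in R_w(G_2,\Diff)$, and its divisor is supported on $\lfloor\Diff\rfloor$. Corollary~\ref{cor: large w} gives
\begin{equation}\label{eq: G}
\vol(G_2,\Diff)\geq\frac{c_w}w,\qquad\text{where } c_w=\frac16\text{ for }w\leq54\text{ and }c_{66}=\frac7{20}.
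\end{equation}

\medskip
\noindent\textbf{Step 6}. We transfer \eqref{eq: G} to $(X,\Delta)$.

Take a smooth flag at a general point of $G\subset W$, with first member $G$. Using a local generator of $K_W+G$, it defines a $\ZZ^3$-valued valuation $\nu$ on pluricanonical forms, with first coordinate $\nu_1=\ell_G$. Let $\Omega,\Omega_2\subset\RR^3$ be the Okounkov bodies of $R(Y,\Gamma)$ and $R(Y_2,\Gamma_2)$. By \cite{LM09}, the Euclidean volume of $\Omega$ is $\frac16\vol(Y,\Gamma)$.

Since $K_{Y_2}+\Gamma_2$ is ample, $\Omega_2\cap\{\nu_1=0\}$ contains the Okounkov body of its restriction to $G$. That body has area $\frac12\vol(G_2,\Diff)$. By Proposition~\ref{prop: key}(1),
\[
\frac1{w'+1}\big(\Omega_2+\nu(y)\big)\subset\Omega .
\]
So $\Omega$ has a slice $\{\nu_1=\text{const}\}$ of area at least $\vol(G_2,\Diff)/(2\cdot67^2)$.

The body $\Omega$ contains the point $\nu(s)/w$, where $\nu_1=0$. By Lemma~\ref{lem: threshold} it also contains a point where $\nu_1\geq\frac1{42}$. The convex hull of the slice and these two points has volume at least $\frac13\cdot\frac1{42}$ times the area of the slice. Hence
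\[
\vol(Y,\Gamma)\geq\frac{\vol(G_2,\Diff)}{42\cdot67^2}.
\]
Combining this with \eqref{eq: w}, \eqref{eq: G} and Proposition~\ref{prop: key}(3), we obtain
\[
\frac1{\vol(X,\Delta)}\leq\frac{42\cdot67^2\,w(w+1)^3}{c_w}<
\begin{cases}
1.02\cdot10^{13}&\text{if }w\leq54,\\
1.07\cdot10^{13}&\text{if }w=66.
\end{cases}
\]
But $1/v_0>1.08\cdot10^{13}$. This contradiction completes the proof of Theorem~\ref{thm: main}. \qed

\subsection{Variants and applications}

\begin{proof}[Proof of Theorem~\ref{thm: plurigenus}]
The inequality follows from Propositions~\ref{prop: key}(3) and~\ref{prop: surface}(2). Suppose that $m$ divides $1806$. Give $x_0,\dots,x_3$ the weights $(m+1)\cdot(903,602,258,42)$, and give $s$ the weight $m$. By \S\ref{subsec: forms}, the hypersurface
\begin{equation}\label{eq: fermat}
x_0^2+x_1^3+x_2^7+x_3^{43}+s^{1806(m+1)/m}=0
\end{equation}
defines a stable pair with $0\neq s\in R_m$, and this pair attains the bound. For $m=1806$ it is Koll\'ar's pair.

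The bound decreases strictly with $m$, and equals $3263442^{-3}$ for $m=1806$. Suppose that $m\leq1806$ and that the volume is $3263442^{-3}$. Then $m=1806$, and Proposition~\ref{prop: key}(4) applies. So $R(X,\Delta)$ is a hypersurface with the above weights, whose equation is congruent to $x_0^2+x_1^3+x_2^7+x_3^{43}$ modulo $s$. The exponents of $s$ in it are divisible by $1807$, so the only other monomial is $s^{1807}$. Its coefficient is non-zero because the pair is lc. Thus the equation is \eqref{eq: fermat}.
\end{proof}

For surfaces, the next lemma is contained in \cite[Theorem 1.1]{AL19b}. We derive it for threefolds from Filipazzi's work.

\begin{lem}\label{lem: acc}
Every accumulation point of $\KK^3$ belongs to $\KK^3_{\nklt}$.
\end{lem}

\begin{proof}
By the DCC, an accumulation point $v$ is the limit of a strictly increasing sequence $v_i\in\KK^3$. We use the following reduction from \cite[Proposition 3.1 and the proof of Theorem 1.2]{Fil20}. After passing to a subsequence, there is a fixed projective log smooth pair $(U,\Sigma)$, with $\Sigma$ reduced, such that $v_i=\vol(W_i,\Psi_i)$. Here $W_i\to U$ is a sequence of blow-ups of strata, and $\Psi_i$ is standard and supported on the preimage of $\Sigma$. For a toroidal divisor $F$ over $(U,\Sigma)$, let $M_i(F)$ be $\mult_F\Psi_i$ if $F$ lies on $W_i$, and $1$ otherwise. Then there is one toroidal model $U'$ such that
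\[
v_i\leq\vol(U',M_{i,U'})\leq v\quad\text{for all }i.
\]
The same inequalities then hold on every higher toroidal model $U''$.

There are countably many toroidal divisors, so we may assume that each sequence $M_i(F)$ converges to a standard coefficient $M(F)$. Either it is eventually constant, or $M(F)=1$. By continuity, $\vol(U'',M_{U''})=v$ for all $U''$ over $U'$. By \cite[Theorem A]{FKL16}, all these pairs have the same ample model $(Y,\Gamma)$. It has volume $v$, and $a(F,Y,\Gamma)\geq1-M(F)$ for every toroidal $F$.

Suppose that $(Y,\Gamma)$ is klt. Then only finitely many $F$ have $a(F,Y,\Gamma)<1$, and these log discrepancies are positive. So for $i\gg0$ we have $a(F,Y,\Gamma)\geq1-M_i(F)$ for all toroidal $F$. A non-toroidal prime divisor on $W_i$ is a divisor on $U'$ with coefficient $0$, so it has $a(F,Y,\Gamma)\geq1$. Hence $R(Y,\Gamma)\subset R(W_i,\Psi_i)$. This gives $v\leq v_i$, a contradiction.
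\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: acc}]
By Example~\ref{ex: V}, $v_0$ is an accumulation point. By Lemma~\ref{lem: acc} and Theorem~\ref{thm: main}, there is no smaller one.
\end{proof}

\begin{cor}
\begin{enumerate}
\item For $v<v_0$, the set $\KK^3\cap(0,v]$ is finite.
\item A connected projective semi-log canonical threefold $X$ with $K_X$ ample and $K_X^3\leq v_0$ is normal and klt.
\item If $(X,\Delta)$ is a non-klt stable threefold pair, then
\[
|\Aut(X,\Delta)|\leq1806^3\cdot43^2\cdot\vol(X,\Delta).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Corollary~\ref{cor: acc}. For (2), suppose that $X$ is not normal or not klt. Then a component of its normalization, together with the conductor, is a non-klt stable pair whose boundary is reduced or zero. This pair is not $(V,\Delta_V)$, so its volume exceeds $v_0$. In (3) the group is finite, and the quotient is a non-klt stable pair of volume $\vol(X,\Delta)/|\Aut(X,\Delta)|$.
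\end{proof}

\begin{rem}
Parts (1)--(3) of Proposition~\ref{prop: key} hold for klt stable pairs of any dimension $d$. Indeed, in that case $K_W+\Gamma_W$ is $\QQ$-linearly equivalent to an effective divisor $N$ whose support is all of $\lfloor\Gamma_W\rfloor$. The pair $(W,\Gamma_W-\epsilon N)$ is klt, so the ample model exists by \cite{BCHM10}. We have $u_{d+1}^{d-1}\cdot u_{d+1}(u_{d+1}+1)^d=u_{d+2}^d$. Hence Koll\'ar's conjecture in dimension $d-1$ implies it for all klt pairs of dimension $d$ with a non-zero plurigenus of degree at most $u_{d+1}$.
\end{rem}

By Theorems~\ref{thm: main} and~\ref{thm: plurigenus}, Koll\'ar's conjecture for threefolds, with uniqueness of the extremal pair, is equivalent to a positive answer to the following question.

\begin{ques}
Does every klt stable threefold pair of volume at most $3263442^{-3}$ have a non-zero plurigenus of degree at most $1806$?
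\end{ques}

\end{document}
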